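# All M-estimators of a semiparametric regression model: factorization, strictness, and a single design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitriadis, Fissler and Ziegel proved that a model-consistent regression loss of the form $\rho(y,m(x,\theta))$ comes from a consistent scoring function. They assume this form, do not obtain strictness, and require that the covariate law can be conditioned on arbitrary events. We address all three limitations. An arbitrary model-consistent loss $L(y,x,\theta)$ with continuous risk factors through the model at almost every $x$. The strict converse holds for real-valued functionals and fails for vector-valued ones, where we give a criterion that is exact for means. Finally, we determine for which real-valued functionals one covariate law suffices, and treat quantile, linear mean, variance and Expected Shortfall regression under one covariate law.

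## 1. Previous results and what is new

A semiparametric regression model specifies $\Gamma(F_{Y|X})=m(X,\theta)$ for a functional $\Gamma$ with values in $\mathbb R^k$. An M-estimator minimizes $\sum_iL(Y_i,X_i,\theta)$. The loss $L$ is *model-consistent* if the true parameter always minimizes its expectation. As in [1], we study this population condition. We call the law of $X$ the *design*.

The best general result we know is Theorem 1 of Dimitriadis, Fissler and Ziegel [1]. It concerns *composite* losses $L=\rho(y,m(x,\theta))$ and assumes:

- **(A1)** The true parameter is unique.
- **(A2)** The map $m(x,\cdot)$ is onto, and conditional risks are continuous in $\theta$.
- **(A3)** The class of data laws is closed under conditioning on covariate events.

It concludes that model-consistency makes $\rho$ a consistent score for $\Gamma$ on a "modification" of the class of conditional laws, obtained by discarding null sets. Conversely, (strictly) consistent scores give (strictly) model-consistent losses. The authors note that they cannot establish strictness in the first implication, and that it "would be desirable".

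Earlier, Gourieroux, Monfort and Renault [2] characterized the first-order conditions of consistent criteria in moment models, and Komunjer [3] treated quantiles. Both rely on richness conditions corresponding to (A3), as explained in [1]. Navas [4] carries the theory over to the simplex. Recent papers [4, 5] quote the equivalence in its strict form, but we know of no proof of that form.

We prove the following.

1. **Factorization (Theorem A).** Every model-consistent loss with continuous risk has the form $\rho_x(y,m(x,\theta))$ with consistent scores $\rho_x$. We need no surjectivity, no modification of the class, and no differentiability. We also weaken (A3).
2. **Strictness (Theorem B).** The strict converse is true for $k=1$ and false for $k\ge2$. A condition on the model restores it for composite losses. For vector means this condition is also necessary.
3. **One design (Theorems C and D).** For $k=1$ we give a necessary and sufficient condition on $\Gamma$ for (A3) to be dispensable, with no continuity assumption on the loss or model. Quantiles satisfy it. So do variance and Expected Shortfall, for which every model-consistent loss turns out to be trivial. The mean does not, and we classify all losses for linear mean regression separately.

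These conclusions use hypotheses that [1] does not impose. The conditional law must be free within the model, $\Gamma$ must behave well under mixing, and in Theorems A and B the map $m(x,\cdot)$ must be open. Section 9 shows that (A1)–(A3) alone do not give strictness, even for $k=1$.

## 2. Setting

Let $\mathcal X,\mathcal Y$ be Borel subsets of Euclidean spaces. Let $\mathcal F$ be a Borel set of probability laws on $\mathcal Y$, and let $\Gamma:\mathcal F\to\mathbb R^k$ be Borel. Put $\Xi=\Gamma(\mathcal F)$, $\mathcal F_s=\Gamma^{-1}(s)$ and $Ff=\int f\,dF$. A Borel function is *$\mathcal F$-integrable* if it is integrable under every $F\in\mathcal F$.

A score $\rho$, with each $\rho(\cdot,s)$ $\mathcal F$-integrable, is *consistent on* $\Xi'\subset\Xi$ if
$$F\rho(\cdot,s)\le F\rho(\cdot,t)\qquad(s,t\in\Xi',\ F\in\mathcal F_s).$$
It is *strictly* consistent if the inequality is strict for $t\ne s$.

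A *model* is a set $\Theta$ with Borel maps $m(\cdot,\theta):\mathcal X\to\Xi$. Put $\Xi_x=m(x,\Theta)$. Fix a probability law $\mu$ on $\mathcal X$. For each $\theta$, let $\mathcal P_\theta$ be a nonempty class of laws $\nu\otimes K$ of $(X,Y)$. Here $\nu\ll\mu$, and $K$ is a Borel kernel with $K_x\in\mathcal F_{m(x,\theta)}$ for $\nu$-a.e. $x$. Unless stated otherwise, "a.e." refers to $\mu$.

A *loss* is a real function $L(y,x,\theta)$ that is Borel in $(y,x)$, $\mathcal F$-integrable in $y$, and integrable under every law in $\bigcup_\theta\mathcal P_\theta$. Its conditional risk
$$r_x(F,\theta)=FL(\cdot,x,\theta)$$
is Borel in $(x,F)$ and affine in $F$.

The loss is **model-consistent** if
$$E_PL(Y,X,\theta)\le E_PL(Y,X,\theta')\qquad(\theta,\theta'\in\Theta,\ P\in\mathcal P_\theta).$$
It is *strictly* so if the inequality is strict whenever $P(m(X,\theta)\ne m(X,\theta'))>0$. Under (A1), this is the definition in [1].

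The loss is **pointwise consistent** if for each pair $\theta,\theta'$ and a.e. $x$,
$$r_x(F,\theta)\le r_x(F,\theta')\quad\text{for all }F\in\mathcal F_{m(x,\theta)}.\tag{1}$$
It is *strictly* so if, in addition, (1) is strict when $m(x,\theta)\ne m(x,\theta')$. By integration, (strict) pointwise consistency implies (strict) model-consistency.

### Conditions on the class

- **(R)** If $K$ is a kernel with $K_x\in\mathcal F_{m(x,\theta)}$ on a Borel set $A$ with $\mu(A)>0$, then some $\nu\otimes K'\in\mathcal P_\theta$ satisfies $\nu\{x\in A:K'_x=K_x\}>0$.
- **(W)** If $\nu\otimes K\in\mathcal P_\theta$ and $\nu(A)>0$, then $\nu_\varepsilon\otimes K\in\mathcal P_\theta$ for arbitrarily small $\varepsilon\ge0$, where $d\nu_\varepsilon\propto(1_A+\varepsilon1_{A^c})\,d\nu$.
- **(W₀)** Condition (W) holds with $\varepsilon=0$.
- **(S)** All laws have design $\mu$. If $\mu\otimes K$ and $\mu\otimes K'$ lie in $\mathcal P_\theta$, so does $\mu\otimes(1_AK+1_{A^c}K')$ for every Borel $A$.

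Condition (R) says that locally the model restricts nothing but $\Gamma$. For example, suppose the members of $\mathcal F$ have finite $p$th moments, and $\mathcal P_\theta$ contains all correctly specified laws with design $\mu$ and $E|Y|^p<\infty$. If there is at least one such law, (R) holds: paste $K$ into it on a part of $A$ where the moments of $K_x$ are bounded.

Condition (W₀) is (A3). In a linear model with a 0–1 regressor, (A3) contradicts (A1), because conditioning that regressor to be zero destroys identification. Condition (W) with $\varepsilon>0$ preserves identification. Condition (S) describes a single design.

### Regularity conditions

A *polytope* is the convex hull of finitely many members of $\mathcal F$.

- **(G1)** $\mathcal F$ is convex and $\Gamma$ is continuous on every polytope.
- **(G2)** For each $F\in\mathcal F$ there is a polytope $S$ such that $\Gamma((1-\varepsilon)F+\varepsilon S)$ has nonempty interior in $\mathbb R^k$ for all small $\varepsilon>0$.
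- **(M)** $\Theta\subset\mathbb R^q$ is open, and each $m(x,\cdot):\Theta\to\mathbb R^k$ is continuous and open.
- **(C)** Each $r_x(F,\cdot)$ is continuous.

Condition (M) holds for $C^1$ models whose Jacobian has rank $k$.

Condition (G2) follows from a standard assumption. Suppose $\Xi$ is open and there is an $\mathbb R^k$-valued $V$ such that $FV(\cdot,\xi)$ is continuous in $\xi$ and vanishes exactly at $\xi=\Gamma(F)$. Suppose that for each $\xi$, zero is interior to $\{GV(\cdot,\xi):G\in S\}$ for some polytope $S$. This is assumption (V1) of [8]. Take $S$ for $\xi=\Gamma(F)$. For every $\xi'$ near $\xi$, the equation
$$\varepsilon\, GV(\cdot,\xi')=-(1-\varepsilon)FV(\cdot,\xi')$$
has a solution $G\in S$, which gives (G2). This covers means and expectiles. For laws with positive densities it also covers vectors of quantiles and the pair (quantile, Expected Shortfall).

## 3. Results

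Say that $L$ **factors through (strictly) consistent scores** if for a.e. $x$ there is a score $\rho_x$, (strictly) consistent on $\Xi_x$, such that
$$FL(\cdot,x,\theta)=F\rho_x(\cdot,m(x,\theta))\quad\text{for all }\theta\in\Theta\text{ and all }F\in\mathcal F.\tag{2}$$
Misspecified $F$ are included. If $\mathcal F$ contains the point masses, (2) says that $L(y,x,\theta)=\rho_x(y,m(x,\theta))$ identically.

**Theorem A.** Assume (R), (W), (G1), (G2), (M) and (C). Then $L$ is model-consistent if and only if it factors through consistent scores. If $L$ is jointly Borel, $\rho_x(y,\xi)$ can be chosen jointly Borel.

Known descriptions of consistent scores [6, 7, 8], under their own hypotheses, therefore apply at almost every $x$ to arbitrary M-estimators. For a composite loss with $\Xi_x=\Xi$, the theorem makes $\rho$ consistent on the whole class $\mathcal F$.

A *mixture path* is a set
$$\gamma(F,G)=\{\Gamma((1-\lambda)F+\lambda G):0<\lambda<1\},\qquad\Gamma(F)\ne\Gamma(G).$$
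The model *charges* a set if, for some $\theta,\theta'$, the values $m(x,\theta)$ and $m(x,\theta')$ are distinct points of that set with positive $\mu$-probability.

**Theorem B.** In (a) and (b), assume the hypotheses of Theorem A and (W₀).

**(a)** If $k=1$, then $L$ is strictly model-consistent if and only if it factors through strictly consistent scores.

**(b)** Let $k$ be arbitrary and $\Xi_x=\Xi$ for all $x$. If the model charges every mixture path, then $\rho(y,m(x,\theta))$ is strictly model-consistent if and only if $\rho$ is strictly consistent on $\Xi$.

**(c)** Let $\Gamma$ be the mean on the laws on $\mathbb R^k$ with finite second moment. Suppose $|Y|^2$ and all $|m(X,\theta)|^2$ are integrable throughout the class. If some mixture path is not charged, then some continuous score that is not strictly consistent gives a strictly model-consistent composite loss.

The condition in (b) holds if $\mu$ has an atom or if the model contains all constant functions. It fails for $m(x,\theta)=x\theta$ with $\theta\in\mathbb R^k$, $k\ge2$, and $X$ uniform on $[1,2]$. That model charges no segment whose line misses the origin.

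**Theorem C.** Let $k=1$ and assume (G1). The following are equivalent.

**(i)** For all $s,t\in\Xi$ and every $\mathcal F$-integrable $f$,
$$\inf_{F\in\mathcal F_s}Ff\le\sup_{G\in\mathcal F_t}Gf.\tag{3}$$

**(ii)** For every covariate space, design $\mu$, model, and class satisfying (R) and (S), every model-consistent loss has the form
$$L(y,x,\theta)=L_0(y,x,\theta)+c(x,\theta),\tag{4}$$
where $L_0$ is pointwise consistent and $\int c(x,\theta)\,d\mu(x)=0$ for all $\theta$.

Every loss of the form (4) is model-consistent under (S), so (4) is a full characterization. The loss $L_0$ stays model-consistent under every design $\nu\ll\mu$, subject only to integrability.

**Corollary 1.** Let $\mathcal F$ be the laws on $\mathbb R$ with a positive continuous density and finite mean. Let $\Gamma$ be a quantile or Huber's location functional. Then (3) holds. Under (R), (S), (M) and (C), a loss $L$ is model-consistent if and only if $L-c$ factors through consistent scores for some $c(x,\theta)$ with $\mu$-mean zero.

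**Corollary 2.** Let $\mathcal F$ be the laws on $\mathbb R$ with finite variance. Let $\Gamma$ be the variance or the Expected Shortfall $\beta^{-1}\int_{1-\beta}^1F^{-1}(v)\,dv$, where $0<\beta<1$. Under (R) and (S), for any model and any design, every model-consistent loss has an expectation that is constant in $\theta$.

Corollary 2 rules out M-estimation of these models even with discontinuous, non-composite losses tailored to a known design.

The mean violates (3), as $f(y)=y$ shows. Its losses are described next.

**Theorem D.** Let $\Gamma$ be the mean on a class $\mathcal F$ of laws on $\mathbb R$ containing all finitely supported laws. Let $m(x,\theta)=x^\top\theta$ with $\Theta$ open and convex, and assume (R) and (S). Then $L$ is model-consistent if and only if both of the following hold.

1. For each $\theta$, a.e. $x$, and all $y$,
$$L(y,x,\theta)=\kappa(y,x)+a(x,\theta)-b(x,\theta)y.$$
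2. For some convex $\Phi:\Theta\to\mathbb R$ and all $\theta$,
$$B(\theta):=\int b(x,\theta)\,x\,d\mu\in\partial\Phi(\theta),\qquad\int a(x,\theta)\,d\mu=B(\theta)^\top\theta-\Phi(\theta).$$

## 4. Localization

We use two selection theorems for a Borel set $B$ in a product of standard Borel spaces [11, Theorems 18.1 and 18.18]. By Jankov–von Neumann, the projection of $B$ is universally measurable and carries a universally measurable selector of $B$. By Arsenin–Kunugui, both can be taken Borel if the second factor is Polish and the sections of $B$ are $\sigma$-compact.

**Lemma 1.** Assume (R). Let $B\subset\mathcal X\times\mathcal F$ be Borel, and suppose $\nu\{x:(x,K_x)\in B\}=0$ for all $\nu\otimes K\in\mathcal P_\theta$. Then for a.e. $x$, no $F\in\mathcal F_{m(x,\theta)}$ has $(x,F)\in B$.

*Proof.* Otherwise the Borel set $\{(x,F)\in B:\Gamma(F)=m(x,\theta)\}$ has a projection of positive measure. A universally measurable selector is Borel on some Borel subset of positive measure. Applying (R) to this selector contradicts the hypothesis. ∎

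**Lemma 2.** Under (R) and (W), model-consistency implies pointwise consistency. Under (R) and (W₀), the same holds for the strict notions.

*Proof.* We adapt the conditioning argument of [1]. Fix $\theta,\theta'$ and $\nu\otimes K\in\mathcal P_\theta$, and put $d(x)=r_x(K_x,\theta')-r_x(K_x,\theta)$.

Suppose $A=\{d<0\}$ has $\nu(A)>0$. Then (W) gives $\int_Ad\,d\nu+\varepsilon\int_{A^c}d\,d\nu\ge0$ for arbitrarily small $\varepsilon$, which is impossible. Hence $\nu(A)=0$.

In the strict case take $A=\{d\le0,\ m(\cdot,\theta)\ne m(\cdot,\theta')\}$. If $\nu(A)>0$, conditioning on $A$ contradicts strictness.

In both cases, apply Lemma 1 to the set of $(x,F)$ violating the required inequality. ∎

## 5. Proof of Theorem A

Factorization implies (1), and hence model-consistency. By Lemma 2, the converse follows from the next statement.

**Proposition 3.** Under (G1), (G2), (M) and (C), a pointwise consistent loss factors through consistent scores.

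*Proof.* Let $D\subset\Theta$ be countable and dense. Outside one null set, (1) holds for all $\theta,\theta'\in D$. By (C), it then holds for all $\theta\in D$ and $\theta'\in\Theta$. Fix $x$ outside this null set and drop it from the notation.

*Step 1: (1) holds for all $\theta,\theta'\in\Theta$.* Let $F\in\mathcal F_{m(\theta)}$, and take $S$ from (G2). Let $U_n$ be the open ball of radius $1/n$ about $\theta$ in $\Theta$. By (M), $m(U_n)$ is a neighbourhood of $\Gamma(F)$.

By (G1) and (G2), there is $\varepsilon_n\in(0,1/n)$ such that $\Gamma((1-\varepsilon_n)F+\varepsilon_nS)$ lies in $m(U_n)$ and has nonempty interior $O_n$. The set $U_n\cap m^{-1}(O_n)$ is open and nonempty, so it contains some $\theta_n\in D$. Choose $G_n\in S$ with $\Gamma((1-\varepsilon_n)F+\varepsilon_nG_n)=m(\theta_n)$. Then (1) gives
$$(1-\varepsilon_n)\,[r(F,\theta')-r(F,\theta_n)]+\varepsilon_n\,[r(G_n,\theta')-r(G_n,\theta_n)]\ge0.$$
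The second bracket is bounded, by (C) at the finitely many vertices of $S$. Letting $n\to\infty$ gives $r(F,\theta)\le r(F,\theta')$.

*Step 2: if $m(\theta)=m(\theta')$, then $r(G,\theta)=r(G,\theta')$ for every $G\in\mathcal F$.* This is an envelope argument in the spirit of Danskin [12]. Choose $F\in\mathcal F_{m(\theta)}$. By (G1) and (M), there are $\varepsilon_n\in(0,1)$ and $\theta_n\in U_n$ such that $F_n=(1-\varepsilon_n)F+\varepsilon_nG$ has $\Gamma(F_n)=m(\theta_n)$. Step 1 gives
$$r(F_n,\theta_n)\le r(F_n,\theta'),\qquad r(F,\theta_n)\ge r(F,\theta').$$
Subtracting $1-\varepsilon_n$ times the second inequality from the first gives $r(G,\theta_n)\le r(G,\theta')$. By (C), $r(G,\theta)\le r(G,\theta')$. Exchanging $\theta$ and $\theta'$ gives equality.

*Step 3: the scores.* The map $m$ is jointly Borel, being Borel in $x$ and continuous in $\theta$. The set $\{(x,\xi,\theta):m(x,\theta)=\xi\}$ has $\sigma$-compact $\theta$-sections. Hence there is a Borel map $\sigma$ with $m(x,\sigma(x,\xi))=\xi$ for $\xi\in\Xi_x$. Put $\rho_x(y,\xi)=L(y,x,\sigma(x,\xi))$. Step 2 gives (2), and Step 1 gives consistency on $\Xi_x$. This score is jointly Borel if $L$ is. ∎

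## 6. Proof of Theorem B

The key fact is that one tie spreads along a whole mixture path. The use of mixture paths goes back to Nau [10]; see also [9].

**Lemma 4.** Let $\mathcal F$ be convex, and let $\rho$ be consistent but not strictly consistent on $\Xi'$. Then there are $F,G$ with distinct values $\Gamma(F),\Gamma(G)\in\Xi'$ and the following property. For all $u,v\in\gamma(F,G)\cap\Xi'$, some $H\in\mathcal F_u$ satisfies $H\rho(\cdot,u)=H\rho(\cdot,v)$.

*Proof.* Choose $s\ne t$ in $\Xi'$ and $F\in\mathcal F_s$ with $F\rho(\cdot,s)=F\rho(\cdot,t)$. Choose any $G\in\mathcal F_t$. Then $t$ minimizes the expected score over $\Xi'$ under both $F$ and $G$.

Let $v=\Gamma((1-\lambda)F+\lambda G)\in\Xi'$ with $0<\lambda<1$, and put $h=\rho(\cdot,v)-\rho(\cdot,t)$. We have $Fh\ge0$ and $Gh\ge0$, while consistency gives $(1-\lambda)Fh+\lambda Gh\le0$. Hence $Fh=Gh=0$.

So all points of $\gamma(F,G)\cap\Xi'$ have the same expected score under any given mixture of $F$ and $G$. Take for $H$ a mixture with value $u$. ∎

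The "if" parts of (a) and (b) hold because those losses are strictly pointwise consistent. We prove the converses.

**(a)** Theorem A provides consistent scores $\rho_x$. By Lemma 2, outside one null set the strict form of (1) also holds for all $\theta,\theta'\in D$. Fix such an $x$, and suppose $\rho_x$ is not strictly consistent on $\Xi_x$.

Take $F,G$ from Lemma 4. By the intermediate value theorem, $\gamma(F,G)$ contains the open interval between $\Gamma(F)$ and $\Gamma(G)$. Since $\Xi_x$ is open and contains $\Gamma(F)$, it meets this interval in a nonempty open set $J$. The set $m(x,D)$ is dense in $\Xi_x$, so some $\theta,\theta'\in D$ have distinct values in $J$. Lemma 4 gives a tie between these values, contradicting the strict form of (1).

**(b)** By Theorem A, $\rho$ is consistent on $\Xi$. If it is not strictly consistent, take the path from Lemma 4 and a pair $\theta,\theta'$ that charges it. For this pair the strict form of (1) fails on a set of positive measure. This contradicts Lemma 2.

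**(c)** Mixture paths of the mean are open segments. Let $I=[p_0,p_1]$ be a nondegenerate segment inside an uncharged one. Put
$$f(\xi)=|\xi-p_0|+|\xi-p_1|-|p_0-p_1|,\qquad\phi=f^2.$$
The function $f$ is convex, nonnegative and $2$-Lipschitz, and it vanishes exactly on $I$. It is smooth except at $p_0,p_1$. Hence $\phi$ is convex and $C^1$, with $|\nabla\phi|\le4f$.

Define $\rho(y,\xi)=-\phi(\xi)-\nabla\phi(\xi)^\top(y-\xi)$. It is continuous and $O(1+|y|^2+|\xi|^2)$. For $F\in\mathcal F_s$,
$$F\rho(\cdot,t)-F\rho(\cdot,s)=\phi(s)-\phi(t)-\nabla\phi(t)^\top(s-t)\ge0.\tag{5}$$
This vanishes for $s,t\in I$, so $\rho$ is not strictly consistent.

Conversely, suppose (5) vanishes with $s\ne t$. Then $\phi$ is affine on $[s,t]$. Squaring is strictly convex and increasing on $[0,\infty)$, so $f$ is constant on $[s,t]$. The positive level sets of $f$ are ellipsoids, which contain no segments. Therefore $s,t\in I$.

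Since $I$ is not charged, the composite loss is strictly pointwise consistent, and hence strictly model-consistent. ∎

## 7. Proof of Theorem C and its corollaries

Define
$$\ell_{\theta\theta'}(x)=\inf\{r_x(F,\theta')-r_x(F,\theta):F\in\mathcal F_{m(x,\theta)}\}.$$
The next lemma is a version of the interchange of infimum and integral [13, Theorem 14.60].

**Lemma 5.** Assume (R) and (S), and let $L$ be model-consistent. Then $\ell_{\theta\theta'}$ agrees a.e. with an integrable Borel function, and $\int\ell_{\theta\theta'}\,d\mu\ge0$.

*Proof.* Let $\mathcal D$ be the family of functions $r_x(K_x,\theta')-r_x(K_x,\theta)$ with $\mu\otimes K\in\mathcal P_\theta$. Their integrals have an infimum $\iota\ge0$. By (S), $\mathcal D$ is closed under pairwise minima. It therefore contains a decreasing sequence $d_n$ whose integrals tend to $\iota$. By monotone convergence, $d_\infty=\lim d_n$ is integrable with integral $\iota$.

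For $d\in\mathcal D$ we have $\int\min(d,d_\infty)\,d\mu=\lim\int\min(d,d_n)\,d\mu\ge\iota$. Hence $d\ge d_\infty$ a.e. Apply Lemma 1 to
$$B=\{(x,F):r_x(F,\theta')-r_x(F,\theta)<d_\infty(x)\}.$$
This gives $\ell_{\theta\theta'}\ge d_\infty$ a.e. The reverse inequality holds because $\ell_{\theta\theta'}\le d_n$ a.e. ∎

### (i) implies (ii)

Apply (3) to $f=L(\cdot,x,\theta')-L(\cdot,x,\theta)$. This gives $\ell_{\theta\theta'}+\ell_{\theta'\theta}\le0$. Both terms have nonnegative integrals by Lemma 5. Therefore
$$\ell_{\theta\theta'}=-\ell_{\theta'\theta}\ \text{ a.e.},\qquad\int\ell_{\theta\theta'}\,d\mu=0.\tag{6}$$

Fix $\theta_1,\theta_2,\theta_3$ and write $\ell_{ij}=\ell_{\theta_i\theta_j}$. We claim that
$$\ell_{13}=\ell_{12}+\ell_{23}\quad\text{a.e.}\tag{7}$$
Fix $x$ at which the $\ell_{ij}$ are finite and antisymmetric. By antisymmetry, (7) is invariant under relabelling. So we may assume that $s_i=m(x,\theta_i)$ satisfy $s_1\le s_2\le s_3$. Define affine functions on $\mathcal F$ by
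$$a(F)=r_x(F,\theta_2)-r_x(F,\theta_1)-\ell_{12},\qquad b(F)=r_x(F,\theta_3)-r_x(F,\theta_2)-\ell_{23}.$$
Put $\delta=\ell_{13}-\ell_{12}-\ell_{23}$. Antisymmetry says that
$$\inf_{\mathcal F_{s_1}}a=0=\sup_{\mathcal F_{s_2}}a,\qquad\inf_{\mathcal F_{s_2}}b=0=\sup_{\mathcal F_{s_3}}b,\qquad\inf_{\mathcal F_{s_1}}(a+b)=\delta=\sup_{\mathcal F_{s_3}}(a+b).$$

If $s_1=s_2$, then $a=0$ on $\mathcal F_{s_1}$, so $\delta=\inf_{\mathcal F_{s_2}}b=0$. If $s_2=s_3$, then $b=0$ on $\mathcal F_{s_3}$, so $\delta=\sup_{\mathcal F_{s_2}}a=0$.

Otherwise take any $F\in\mathcal F_{s_1}$ and $G\in\mathcal F_{s_3}$. By (G1), some $H=(1-\lambda)F+\lambda G$ with $0<\lambda<1$ lies in $\mathcal F_{s_2}$. From $b(H)\ge0\ge b(G)$ we get $b(F)\ge0$. From $a(H)\le0\le a(F)$ we get $a(G)\le0$. Thus $(a+b)(F)\ge0\ge(a+b)(G)$. Taking the infimum over $F$ and the supremum over $G$ gives $\delta\ge0\ge\delta$. This proves (7).

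Fix $\theta_*$, and let $c(\cdot,\theta)$ be a finite Borel version of $\ell_{\theta_*\theta}$. It has mean zero by (6). By (7), $\ell_{\theta\theta'}=c(\cdot,\theta')-c(\cdot,\theta)$ a.e. Hence $L_0=L-c$ satisfies (1).

### (ii) implies (i)

Suppose (3) fails. After an affine change of $f$, we have $Ff\ge1$ on $\mathcal F_s$ and $Gf\le-1$ on $\mathcal F_t$. Choose $F\in\mathcal F_s$ and $G\in\mathcal F_t$. They differ, so some Borel set $E$ has $F(E)<G(E)$.

Let $\mu$ be uniform on $\{1,2\}$, let $\Theta=\{s,t\}$, and put $m(x,\theta)=\theta$. The class of all correctly specified laws with design $\mu$ satisfies (R) and (S). Define
$$L(y,x,s)=0,\qquad L(y,1,t)=f(y),\qquad L(y,2,t)=1_E(y).$$
The expectation of $L(Y,X,t)$ is positive under $\mathcal P_s$ and nonpositive under $\mathcal P_t$, so $L$ is model-consistent. If (4) held, then (1) for $L_0$ at $x=2$ would give $F(E)\ge c(2,t)-c(2,s)\ge G(E)$. This is a contradiction. ∎

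### Proof of Corollary 1

Both functionals are defined by $F\psi(\cdot-s)=0$, where $\psi$ is nondecreasing, equals $-w_-<0$ on $(-\infty,-M]$, and equals $w_+>0$ on $[M,\infty)$. For the $\alpha$-quantile, $\psi(u)=\alpha-1_{\{u\le0\}}$. For Huber's functional, $\psi(u)=\max(-M,\min(u,M))$.

The function $s\mapsto F\psi(\cdot-s)$ is continuous and strictly decreasing from $w_+$ to $-w_-$. Its signs at $\Gamma(F)\pm\eta$ persist under small changes of mixture weights, which gives (G1). Condition (G2) follows from the criterion in Section 2.

Let $H_n$ have a continuous, compactly supported density, with mass $w_+/(w_-+w_+)$ to the left of $-n-M$ and the rest to the right of $n+M$. Then $H_n\psi(\cdot-s)=0$ for $|s|<n$. For such $s$ and $F\in\mathcal F_s$, it follows that
$$(1-\varepsilon)H_n+\varepsilon F\in\mathcal F_s\qquad(0<\varepsilon\le1).$$
In particular, $H_n$ is an affine combination of two members of $\mathcal F$, and every $\mathcal F$-integrable $f$ is $H_n$-integrable. Letting $\varepsilon\to0$ gives
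$$\inf_{\mathcal F_s}Ff\le H_nf\le\sup_{\mathcal F_t}Gf\qquad(|s|,|t|<n).\tag{8}$$
This proves (3).

Now let $L$ be model-consistent, and put $c_n(x,\theta)=H_n[L(\cdot,x,\theta)-L(\cdot,x,\theta_*)]$. By (C), this is continuous in $\theta$. By (6) and (8), $c_n(x,\theta)=\ell_{\theta_*\theta}(x)$ for a.e. $x$ with $|m(x,\theta)|,|m(x,\theta_*)|<n$.

Apply this to all $\theta\in D$ and use continuity. Outside one null set, $c_n(x,\cdot)$ and $c_{n'}(x,\cdot)$ then agree on the open set $\{|m(x,\cdot)|<n\}$ whenever $n'\ge n>|m(x,\theta_*)|$. So $c=\lim c_n$, set to zero on that null set, is continuous in $\theta$. For each $\theta$ it is a version of $\ell_{\theta_*\theta}$.

Thus $L-c$ is pointwise consistent and satisfies (C), and Proposition 3 applies. The converse follows by integration. ∎

### Proof of Corollary 2

Both functionals satisfy (G1). The variance is polynomial in the mixture weights, and Expected Shortfall is Lipschitz for the Wasserstein-1 distance.

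*Claim: if $Ff\ge0$ on $\mathcal F_s$ and $Gf\le0$ on $\mathcal F_t$, then $f\equiv0$.*

Let $u$ stand for either $s$ or $t$, and let $n$ be large. We first find two points $z,n$ at which $f$ vanishes.

For the variance put $z=0$. The equation $p(1-p)n^2=u$ has one root near $0$ and one near $1$. So the affine function $(1-p)f(0)+pf(n)$ is both nonnegative and nonpositive near $p=1/2$. Hence $f(z)=f(n)=0$.

For Expected Shortfall fix $z<\min(s,t)$, and put
$$p=\beta\,\frac{u+n^2}{n+n^2},\qquad p'=\beta\,\frac{u-z}{n-z}.$$
Both lie in $(0,\beta)$. The following three laws on the points $(-n^2,z,n)$ have Expected Shortfall $u$:
$$(1-p,\,0,\,p),\qquad(0,\,1-p',\,p'),\qquad(1-\beta,\,\beta-p',\,p').$$
As $n\to\infty$, these vectors tend to $(1-\beta,0,\beta)$, $(0,1,0)$ and $(1-\beta,\beta,0)$. The limits are affinely independent and do not depend on $u$. For large $n$, the triangles spanned for $u=s$ and $u=t$ therefore share a nonempty open subset of the simplex. The affine function $H\mapsto Hf$ vanishes on that subset, so $f(z)=f(n)=0$.

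In both cases, now fix any $y$ and consider the laws
$$\varepsilon\delta_y+(1-\varepsilon)\big((1-\lambda)\delta_z+\lambda\delta_n\big).$$
At $\varepsilon=0$, the functional is below $u$ for $\lambda=0$ and above $u$ for some $\lambda$. By continuity, one of these laws with $\varepsilon>0$ lies in $\mathcal F_u$. The only exception to this argument is the variance with $u=0$, where we take $\varepsilon=1$. The resulting law integrates $f$ to $\varepsilon f(y)$. Taking $u=s$ and then $u=t$ gives $f(y)=0$, which proves the claim.

The claim implies (3): if (3) failed for $f$, subtracting a constant between its two sides would force $f$ to be constant, which is absurd. So (4) holds. Apply the claim to $L_0(\cdot,x,\theta')-L_0(\cdot,x,\theta)$, using (1) in both directions. This difference vanishes for a.e. $x$. Since $c$ has mean zero, $E_PL(Y,X,\theta')=E_PL(Y,X,\theta)$. ∎

## 8. Proof of Theorem D

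*Sufficiency.* Under $\mathcal P_\theta$, the excess risk of $\theta'$ equals $\Phi(\theta)-\Phi(\theta')-B(\theta')^\top(\theta-\theta')$, which is nonnegative.

*Necessity.* We use an elementary fact. Suppose $Fg\ge0$ for all laws $F$ with mean $s$ and at most two atoms. Then $g(s)\ge0$, and
$$\frac{g(y_1)}{y_1-s}\le\frac{g(y_2)}{y_2-s}\qquad(y_1<s<y_2).$$
Choosing $\sigma$ between the two families of ratios gives $g(y)\ge\sigma(y-s)$ for all $y$.

Fix $\theta,\theta'$. Put $\Delta=L(\cdot,x,\theta')-L(\cdot,x,\theta)$, $s=x^\top\theta$ and $t=x^\top\theta'$. By Lemma 5, $\ell_{\theta\theta'}$ and $\ell_{\theta'\theta}$ are finite a.e. The fact above then places $\Delta$ between two affine functions on $\mathbb R$, which must be parallel:
$$\ell_{\theta\theta'}-\lambda(y-s)\le\Delta(y)\le-\ell_{\theta'\theta}-\lambda(y-t).$$
Here $\lambda=\lambda(x)=-\lim_{y\to\infty}\Delta(y)/y$.

Let $\omega(x)$ be the oscillation in $y$ of $\Delta(y)+\lambda y$. It is universally measurable, because its strict superlevel sets are projections of Borel sets. With $W=\lambda\,x^\top(\theta'-\theta)$, we have
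$$0\le\omega\le W-\ell_{\theta\theta'}-\ell_{\theta'\theta}.\tag{9}$$

Divide $[\theta,\theta']$ into $n$ equal steps and apply (9) to each, a device familiar from mechanism design [14]. Slopes add and oscillations are subadditive. Hence
$$0\le\omega\le W/n-Z_n,\tag{10}$$
where $Z_n$ is a sum of $2n$ functions from Lemma 5. In particular, $Z_n$ is integrable and $\int Z_n\,d\mu\ge0$.

Next we check that $W$ is integrable. Take $\mu\otimes K\in\mathcal P_\theta$ and $\mu\otimes K'\in\mathcal P_{\theta'}$. The integrable function $U=K_x\Delta-K'_x\Delta$ satisfies $U\ge W-\omega$. Together with (10) for $n=1,2$, this gives $Z_1\le W\le2(U-Z_2)$.

Integrating (10) and letting $n\to\infty$ now gives $\omega=0$ a.e. So $\Delta$ is affine in $y$. Taking $\kappa=L(\cdot,\cdot,\theta_*)$ for a fixed $\theta_*$ yields the first assertion, with $a$ and $b$ Borel in $x$.

The function $a(x,\theta')-b(x,\theta')x^\top\theta$ is integrable for every $\theta$ in the open set $\Theta$. Hence $a(x,\theta')$ and $b(x,\theta')x$ are integrable. Write $A(\theta')=\int a(x,\theta')\,d\mu$. Model-consistency says that
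$$\Phi(\theta):=B(\theta)^\top\theta-A(\theta)=\max_{\theta'}\{B(\theta')^\top\theta-A(\theta')\}.$$
As in Savage [6], it follows that $\Phi$ is convex and $B(\theta)\in\partial\Phi(\theta)$. ∎

## 9. Examples delimiting the hypotheses

**Strictness does not follow from (A1)–(A3).** Let $\mu$ be uniform on $[1,2]$, and allow all its conditioned versions as designs.

- For $k=1$, take $\mathcal F=\{N(s,1):s\in\mathbb R\}$, $\Gamma$ the mean, $m=x\theta$ and $\rho=-\cos(y-\xi)$. The excess risk is $e^{-1/2}\int[1-\cos(x(\theta'-\theta))]\,d\nu$. Here $\mathcal F$ is not convex.
- For $k=2$, take the bivariate mean with square-integrable data, $m=(\theta_1+x\theta_2,\theta_2)$ and $\rho=(y_1-\xi_1)^2$. The excess risk is $\int(\theta'_1-\theta_1+x(\theta'_2-\theta_2))^2\,d\nu$. Here all hypotheses of Theorem A hold.

In both cases (A1)–(A3) hold, and the excess risk is positive for $\theta'\ne\theta$. Yet the expected score has several minimizers under *every* $F\in\mathcal F$. So no modification of the class makes $\rho$ strictly consistent.

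**Theorem A needs continuity and openness.** Take one covariate value and the mean. Put
$$L=(y-m(\theta))^2-g(\theta)y,$$
where $|g|\le1$ and $g=\operatorname{sign}m$ wherever $m\ne0$. This loss is model-consistent, since $-g(\theta)s\ge-|s|$ with equality when $m(\theta)=s$. It does not factor if $g$ varies on $\{m=0\}$.

With $m(\theta)=\theta_1$ on $\mathbb R^2$ and $g(0,\theta_2)=\sin\theta_2$, only (C) fails. With $g(\theta)=\max(-1,\min(\theta,1))$ and $m(\theta)=\theta-g(\theta)$ on $\mathbb R$, only openness fails.

**For the mean, one design admits new losses.** If $\Sigma=\int xx^\top d\mu$ is invertible, the loss $|\theta|^2-2y\,\theta^\top\Sigma^{-1}x$ has excess risk $|\theta'-\theta|^2$. Its slope in $y$ is generally not determined by $x$ and $x^\top\theta$, so it does not factor.

Composite examples also exist. Let $X$ be symmetric, bounded and nonzero, let $m=x\theta$, and put $\rho=-\phi(\xi)-\phi'(\xi)(y-\xi)$ with $\phi(\xi)=\xi^2+\xi^3$. The excess score of $t$ under mean $s$ is $(s-t)^2(1+s+2t)$, so $\rho$ is not consistent. Since $EX^3=0$, the excess risk is nevertheless $(\theta'-\theta)^2EX^2$.
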